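# Planar rarefaction waves for the compressible Navier–Stokes equations: stability for arbitrary data and the exact decay law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isentropic compressible Navier–Stokes equations on $\mathbb R\times\mathbb T^{d-1}$, $d=2,3$. We prove that a planar rarefaction wave of any strength, with non-vacuum end states, attracts every finite-energy weak solution. The data may be arbitrarily large and may contain vacuum. For integrable perturbations, and solutions satisfying a mild form of the strong energy inequality, the relative energy is asymptotic to $C_*t^{-1/2}(\log t)^{3/2}$. The constant $C_*>0$ is explicit and independent of the data. The leading error is a universal triangular wave in the opposite acoustic family.

## 1. Results

Let $d\in\{2,3\}$, $\gamma>d/2$, $\mu>0$, $\mu+\lambda\ge0$ and $\nu=2\mu+\lambda$. On $\Omega=\mathbb R\times\mathbb T^{d-1}$, where $\mathbb T=\mathbb R/\mathbb Z$, consider
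$$\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\tag{1.1}$$
with $p=\rho^\gamma/\gamma$. The unbounded coordinate is $x$, and $\langle\cdot\rangle$ is the average over $\mathbb T^{d-1}$. One-dimensional flows with any $\gamma>1$ are a special case of $d=2$.

Write $U=(\rho,\rho u)$, $H=p/(\gamma-1)$ and $\mathcal E(U)=\frac12\rho|u|^2+H(\rho)$. The relative energy with respect to a state $V=(\rho_V,\rho_Vu_V)$ is
$$e(U|V)=\tfrac12\rho|u-u_V|^2+H(\rho|\rho_V),\qquad H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r).$$

Fix states $U_\pm=(\rho_\pm,\rho_\pm u_\pm e_1)$, with $0<\rho_-<\rho_+$, joined by a 2-rarefaction wave. The case of a 1-wave follows by reflection. The characteristic speeds are $\lambda_{1,2}=u_1\mp\rho^{(\gamma-1)/2}$. By Galilean invariance we assume $\lambda_1(U_-)=0$. Then $w_\pm:=\lambda_2(U_\pm)$ satisfy $0<w_-<w_+$.

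We use the Riemann invariants
$$w,\,z=\tfrac{\gamma+1}{4}\Big(u_1\pm\tfrac{2}{\gamma-1}\rho^{(\gamma-1)/2}\Big)+\text{const},$$
normalized by $(w,z)=(w_-,0)$ at $U_-$. With $\vartheta=\frac{3-\gamma}{\gamma+1}$,
$$\lambda_2=w+\vartheta z,\qquad \lambda_1=z+\vartheta(w-w_-).$$
Let $\mathbf U(w,z)$ be the state with these invariants and zero transverse velocity. The rarefaction wave is
$$U^R=\mathbf U(w^R,0),\qquad w^R=\min\{w_+,\max\{w_-,x/t\}\}.$$

### Previous results

- In one dimension, Matsumura and Nishihara [1] proved stability, including for large waves and large data, without a rate.
- On $\mathbb R\times\mathbb T$, Li and Wang [2] proved stability of weak waves under small $H^2$ perturbations, without a rate. Small-perturbation extensions cover the heat-conducting system on $\mathbb R\times\mathbb T^2$ [3] and periodic perturbations [4].
- He, Huang, Liu and Xu [5] recently obtained the first explicit rates for (1.1) in one dimension: $t^{-1/8}$ in $L^4$ and $t^{-1/6}$ in $L^\infty$. They treat weak waves and small $H^2$ perturbations, with no $L^1$ hypothesis.
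- Duan, Huang, Li and Xu [6] treat weak waves of the heat-conducting system. For a particular planar solution they obtain $t^{-6/25}$ in $L^2$ and $t^{-12/25}$ in $L^\infty$. For small, localized, zero-mass perturbations of it in $\mathbb R^3$ they obtain $t^{-11/25}$ in $L^\infty$.
- For one-dimensional systems with artificial viscosity, weak waves and small data, Szepessy and Zumbrun [7] discovered that the fan emits error waves of mass $O(\log t)$ into the other families. This is the mechanism behind Theorem 2.

To my knowledge, no large-data stability theorem for these waves was known for (1.1) in several dimensions. The exact rate was unknown even for weak waves and small data in one dimension.

### Weak solutions

Fix a smooth reference state with density $r>0$ and velocity $\hat ue_1$, depending only on $x$ and equal to $U_\pm$ for $\pm x\ge1$. Let $\hat E(t)$ be the integral of the relative energy with respect to it. Put $v=u-\hat ue_1$ and
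$$\begin{aligned}\mathcal W=-\int_\Omega\Big[&\hat u_x\big(\rho v_1^2+(\gamma-1)H(\rho|r)\big)+\rho v_1\big(\hat u_t+\hat u\hat u_x+H'(r)_x\big)\\&+(\rho-r)H''(r)\big(r_t+(r\hat u)_x\big)-\nu\hat u_{xx}v_1\Big],\end{aligned}$$
$$\mathcal A(t)=\hat E(0)-\hat E(t)+\int_0^t\Big(\mathcal W-\mu\|\nabla v\|_2^2-(\mu+\lambda)\|\operatorname{div}v\|_2^2\Big)d\tau.\tag{1.2}$$
The energy defect $\mathcal A$ vanishes for strong solutions.

The time derivatives in $\mathcal W$ are retained because the increments of $\mathcal A$ do not change if the reference state is replaced by a smooth time-dependent one that tends rapidly to $U_\pm$. Indeed, two relative energies differ by an affine function of $U$, whose evolution is given by the weak form of (1.1); see [11].

A **finite-energy weak solution** is a distributional solution with the following properties:

- $\rho\ge0$, and the continuity equation holds in the renormalized sense;
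- $U$ is weakly continuous in time with values in $L^1_{loc}$;
- $\hat E\in L^\infty_{loc}[0,\infty)$ and $v\in L^2_{loc}([0,\infty);H^1)$;
- the energy inequality $\mathcal A\ge0$ holds.

It is **admissible** if, for some $C_0$,
$$\mathcal A(t)\ge\mathcal A(s)-C_0(1+s)^{-1}\quad\text{for a.e. }s\text{ and all }t>s.$$
The case $C_0=0$ is the usual strong energy inequality. In particular, strong solutions such as those of [1, 2] are admissible.

**Theorem 1 (global stability).** Every initial datum with finite relative energy has an admissible weak solution. Every finite-energy weak solution, admissible or not, satisfies
$$\frac1T\int_T^{2T}\sup_{\xi\in\mathbb R}\int_{\Omega\cap\{|x-\xi|<1\}}e(U|U^R)\,dt\le CT^{-1/2}\qquad(T\ge1).$$

For the main theorem, define
$$\kappa=\frac{\nu}{2\rho_-}\Big[1-\Big(\frac{\rho_-}{\rho_+}\Big)^{\frac{\gamma+1}4}\Big],\qquad C_*=\frac{4\rho_-\kappa^{3/2}}{3(\gamma+1)^2},\qquad \mathfrak m(t)=\frac{(\log t)^{3/2}}{t^{1/2}},$$
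$$n(t,x)=\frac xt\,\mathbf 1_{\{0<x<\sqrt{\kappa t\log t}\}},\qquad U^\triangle=\mathbf U(w^R,n).$$

**Theorem 2 (exact decay law).** Let $U$ be any admissible weak solution with $\langle U(0)\rangle-U_\pm\in L^1(\mathbb R_\pm)$. Then, as $t\to\infty$,
$$\int_\Omega e(U|U^R)=(C_*+o(1))\,\mathfrak m(t),\qquad \int_\Omega e(U|U^\triangle)=o(\mathfrak m(t)).$$

Neither theorem has a smallness assumption. The second assertion of Theorem 2 implies
$$\liminf_{t\to\infty}\,(t/\log t)^{1/2}\|\rho-\rho^R\|_\infty>0.$$
Thus the rate $t^{-1/2}$ of the scalar Burgers equation fails for every such solution. We do not treat the whole space $\mathbb R^d$ or heat conduction.

**Method.** We average the weak solution at the growing scale $t^{7/20}$. The average solves a diagonal parabolic system, up to errors controlled in $L^1$ by the dissipation. Singular entropies then give $L^1$ estimates without smallness.

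Several ingredients are borrowed. The pressure estimate adapts the test-function method of [8, 9]. The derivative correction in §4.3, and its combination with an $L^1$ bound and Nash's inequality, appear for small smooth solutions in [6]. The entropies of §5 are analogues of Kruzhkov's, in the spirit of [12]. The weights in §7 are standard transversality weights.

**Conventions.** Constants may depend on the solution. We work with $t\ge t_0$ and enlarge $t_0$ finitely many times.

## 2. Relative energy

Call a state *regular* if it lies in a fixed large compact set on which the density belongs to $[\rho_-/2,2\rho_+]$. Put $\rho^\sharp=4\rho_+$. For regular $V$,
$$e(U|V)\asymp\rho|u-u_V|^2+(\rho-\rho_V)^2\mathbf 1_{\rho\le\rho^\sharp}+\rho^\gamma\mathbf 1_{\rho>\rho^\sharp}.$$
Consequently
$$|U-V|+\rho|u-u_V|\lesssim e(U|V)^{1/2}+e(U|V).\tag{2.1}$$
For regular $V,V'$ we have the identity
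$$e(U|V')=e(U|V)+e(V|V')+(\mathcal E'(V)-\mathcal E'(V'))\cdot(U-V),\tag{2.2}$$
and hence
$$e(U|V')\lesssim e(U|V)+|V-V'|^2.\tag{2.3}$$

### 2.1. Existence

We use two standard facts of the Lions–Feireisl theory for $\gamma>d/2$ [8–10].

1. On a torus, finite-energy data have a global renormalized weak solution satisfying the energy inequality, and therefore the relative energy inequality [11].
2. A sequence of such solutions with locally bounded energy and $L^2H^1$ velocity norm, and with strongly convergent data, has a subsequence converging locally to a renormalized solution. Along it, $U$ converges weakly at each time, and $p(\rho)$ and $\rho u\otimes u$ converge weakly in $L^1_{loc}$.

Work on $(\mathbb R/4j\mathbb Z)\times\mathbb T^{d-1}$. Keep the data and the reference state on $|x|\le j$. On $j\le x\le3j$, let both equal a smooth interpolation from $U_+$ to $U_-$ with gradient $O(1/j)$.

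Integrate the last term of $\mathcal W$ by parts. Gronwall's inequality then bounds $\hat E$ and $\int\|\nabla v\|_2^2$ on bounded time intervals, uniformly in $j$. By (2.1), the interpolation region contributes $O(j^{-1/2})$ to $\int\mathcal W$. Poincaré's inequality bounds $v$ in $L^2H^1$, as in §2.3. Fact 2 and lower semicontinuity give a finite-energy weak solution on $\Omega$.

To obtain an admissible solution we restart. By convexity, $\mathcal A$ is upper semicontinuous. Put $s_0=0$, and let $s_{i+1}$ be the first time $t>s_i$ at which
$$\mathcal A(t)-\mathcal A(s_i)\ge(1+t)^{-1},$$
if such a time exists. At $s_{i+1}$, continue with a new finite-energy solution having data $U(s_{i+1})$.

Gronwall's inequality in (1.2) bounds $\mathcal A$ on bounded intervals, independently of the restarts. So the $s_i$ do not accumulate. For $s\in[s_i,s_{i+1})$ and $t>s$ we have $\mathcal A(t)\ge\mathcal A(s_i)>\mathcal A(s)-(1+s)^{-1}$. This proves existence.

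### 2.2. A smooth profile

Let $a(w)=\nu/(2\rho)$, evaluated at $\mathbf U(w,0)$, and let $a_\pm=a(w_\pm)$. Put
$$\Pi_\pm(\xi)=-2a_\pm\frac d{d\xi}\log\int_\xi^\infty e^{-s^2/4a_\pm}ds.$$
By the Cole–Hopf formula, $t^{-1/2}\Pi_\pm(x/\sqrt t)$ solves Burgers' equation with viscosity $a_\pm$. We have $0<\Pi_\pm'<1$. As $\xi\to+\infty$, $\Pi_\pm=\xi+2a_\pm/\xi+O(\xi^{-3})$. As $\xi\to-\infty$, $\Pi_\pm$ is asymptotic to a Gaussian. Both expansions can be differentiated, so $\Pi_\pm|\Pi_\pm''|\lesssim\Pi_\pm'$.

Let $\chi$ be a smooth cutoff that decreases from $1$ to $0$ in the middle third of $[w_-,w_+]$. Set
$$\bar w=\chi(\tfrac xt)\Big[w_-+t^{-1/2}\Pi_-\big(\tfrac{x-w_-t}{\sqrt t}\big)\Big]+\big(1-\chi(\tfrac xt)\big)\Big[w_+-t^{-1/2}\Pi_+\big(\tfrac{w_+t-x}{\sqrt t}\big)\Big].$$
In the overlap, $\bar w-x/t=O(1/t)$, and each derivative gains a factor $1/t$. Hence, for $t\ge t_0$, $j\ge0$ and $1\le q\le\infty$,
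$$\begin{gathered}0<\bar w_x\lesssim t^{-1},\qquad|\bar w_t+\bar w\bar w_x-a(\bar w)\bar w_{xx}|\lesssim\bar w_x/t,\\ \|\partial_x^j\bar w_{xx}\|_q+\|\partial_x^j(\bar w_t+\bar w\bar w_x)\|_q\lesssim t^{-\frac{3+j}2+\frac1{2q}},\\ \|\bar w-w^R\|_\infty+\|\bar w-w^R\|_2^2+\|\bar w_x-w^R_x\|_1\lesssim t^{-1/2}.\end{gathered}\tag{2.4}$$
Also $\|\bar w_x\|_2^2\lesssim1/t$. On $x\le w_-t/2$, the function $\bar w-w_-$ and its derivatives are $O(e^{-c(t+|x|)})$.

Write $R=|\bar w_{xx}|+\bar w_x/t$, so that $\|R\|_q\lesssim t^{-3/2+1/(2q)}$.

### 2.3. Energy bounds

From now on, set
$$\bar U=\mathbf U(\bar w,0)=(\bar\rho,\bar\rho\bar ue_1),\qquad v=u-\bar ue_1,\qquad D_0=\|\nabla v\|_2^2,$$
$$E(t)=\int_\Omega e(U|\bar U),\qquad E_*(T)=T^{-1/2}+\sup_{t\ge T}E(t).$$

For $0<\varepsilon\le1$, split $v=v'+v''$, where $v'=v\min(1,\varepsilon/|v|)$. Since $|\{\rho<\rho_-/2\}|\lesssim E$, we have
$$\|v'\|_2^2\lesssim E,\qquad|\{v''\ne0\}|\lesssim\varepsilon^{-2}E.$$
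For $\varepsilon=1$ this gives $\sup_x\langle|v''|\rangle\le\|\partial_xv''\|_1\lesssim(ED_0)^{1/2}$.

Use $\bar U$ as the reference state in (1.2). Since $\bar u_x>0$, (2.1) and (2.4) give
$$\mathcal W\le C\int_\Omega R\,(\rho|v|+|\rho-\bar\rho|+|v|)\le\tfrac\mu2D_0+C\big(t^{-5/4}E^{1/2}+t^{-3/2}E\big).$$
Thus every finite-energy solution satisfies
$$\sup_{t\ge t_0} E+\int_{t_0}^\infty D_0<\infty.\tag{2.5}$$
For an admissible solution, the same estimate started at time $s$ gives
$$\sup_{t\ge s}E(t)^{1/2}\le E(s)^{1/2}+Cs^{-1/4}\ \text{ for a.e. }s,\qquad\int_T^\infty D_0\lesssim E_*(T).\tag{2.6}$$

By (2.5), $v''$ vanishes on at least half of every sufficiently long cylinder. Poincaré's inequality on such cylinders yields
$$\|v''\|_{H^1}\le C_\varepsilon D_0^{1/2},\qquad\|v\|_{H^1}\lesssim E^{1/2}+D_0^{1/2}.\tag{2.7}$$

## 3. Dissipation of the density

**Lemma 3.** There are a function $D(t)\ge D_0+E/t+t^{-3/2}$ and a field $U^*$ of regular states, with velocity $u^*$, such that
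$$\|U^*-\bar U\|_2^2\lesssim E,\qquad\int_\Omega e(U|U^*)+\|u-u^*\|_2^2+\|\nabla(U^*-\bar U)\|_2^2\lesssim D,$$
$$\int_T^{2T}D\lesssim E_*(T)+\int_T^{2T}D_0.$$

*Proof.* Let $b$ be smooth and nondecreasing, with $b(\rho)=\rho$ on $[0,\rho^\sharp]$ and $b$ constant for large $\rho$. Put
$$\beta=b(\rho)-\bar\rho,\qquad J=(1-L^2\Delta)^{-1},\qquad\psi=J\beta,\qquad\rho^*=\bar\rho+\psi.$$
The function $\beta$ is bounded, and $\|\beta\|_2^2\lesssim E\lesssim1$. By Plancherel's theorem, the kernel of $J$ has $L^2(\Omega)$ norm $O(L^{-1/2})$. Fix $L$ so large that $|\psi|\le\rho_-/2$. Define
$$X=\int_\Omega H(\rho|\rho^*)+\|\nabla\psi\|_2^2\lesssim E,\qquad D_1=D_0+E/t+t^{-3/2}.$$
Since $-L^2\Delta\psi=\beta-\psi=b(\rho)-\rho^*$, we have $\|\nabla^2\psi\|_2+\|\beta-\psi\|_2\lesssim X^{1/2}$.

Let $\gamma_0=\min(\gamma,2)$ and $q=2\gamma_0/(\gamma_0-1)$. Because $\gamma>d/2$, the exponent $q$ is strictly below the Sobolev exponent of $H^1$. Hölder's inequality gives
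$$\int_\Omega\rho|\phi|^2\lesssim\|\phi\|_{H^1}^2.\tag{3.1}$$

Put $\pi=p(\rho)-p(\bar\rho)$. The momentum equation and the renormalized continuity equation read
$$(\rho v)_t+\operatorname{div}(\rho u\otimes v)+\nabla\pi=\mu\Delta v+(\mu+\lambda)\nabla\operatorname{div}v+f,$$
$$\beta_t+\operatorname{div}(\beta u)=-g\operatorname{div}v+f_0.$$
Here $g=\rho b'(\rho)-\beta$ is bounded, and
$$|f|\lesssim t^{-1}(\rho|v|+|\rho-\bar\rho|)+R,\qquad|f_0|\lesssim t^{-1}(|\beta|+|v|)+R.$$

Test the first equation with $\nabla\psi$. Mollification justifies this, since $\Delta\psi$ is bounded, $\nabla\psi\in L^\infty_tW^{1,s}$ for $2\le s<\infty$, and $\nabla\psi_t\in L^2_t(L^2\cap L^q)$ locally in time. The quantity $I=\int\rho v\cdot\nabla\psi$ satisfies $|I|\lesssim E$ and
$$I'-\int\pi\Delta\psi=\int\rho v\cdot\big(\mathcal K+[\bar u,\partial_x\nabla J]\beta+\nabla Jf_0\big)+\int f\cdot\nabla\psi+O\big((D_0X)^{1/2}\big),\tag{3.2}$$
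where
$$\mathcal K=(v\cdot\nabla)\nabla\psi-\nabla J\big(\operatorname{div}(\beta v)+g\operatorname{div}v\big).$$

The pressure term is coercive:
$$-\int\pi\Delta\psi=L^{-2}\!\int\big(p(\rho)-p(\rho^*)\big)\big(b(\rho)-\rho^*\big)+\int\nabla\big(p(\rho^*)-p(\bar\rho)\big)\cdot\nabla\psi\ge cX-CE/t.$$

On $\mathbb R^d$, the kernel of $\nabla^2J$ is $O(|h|^{-d}e^{-c|h|})$ away from $0$. Hence the commutator with $\bar u$ is bounded by $t^{-1}$ times the convolution of $|\beta|$ with an integrable kernel. By (2.1), (2.7) and (3.1), this commutator and the terms containing $f$ and $f_0$ contribute $O(D_1)$.

It remains to estimate the term containing $\mathcal K$. Interpolation between $L^2$ and $H^1$ gives, for some $\sigma>0$,
$$\|v(\cdot+h)-v\|_{L^2\cap L^q}\lesssim(|h|^\sigma+|h|)D_0^{1/2}.$$
We have $\mathcal K=\sum_k[v_k,\partial_k\nabla J]\beta-\nabla J(g\operatorname{div}v)$, and $\beta$ is bounded. Therefore $\|\mathcal K\|_{L^2\cap L^q}\lesssim D_0^{1/2}$.

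Write $\rho v=\rho^*v'+(\rho-\rho^*)v+\rho^*v''$. On $\{\rho\le\rho^\sharp\}$, the last two terms have $L^2$ norm at most $C_\varepsilon(X+D_0)^{1/2}$. On $\{\rho>\rho^\sharp\}$, use $\|\rho\mathbf 1_{\rho>\rho^\sharp}\|_{\gamma_0}\lesssim X^{1/2}$, (2.7), and $1/\gamma_0+2/q=1$. This gives
$$\Big|\int(\rho v-\rho^*v')\cdot\mathcal K\Big|\le C_\varepsilon\big(D_0+(D_0X)^{1/2}\big).$$

For the remaining part, integrate by parts:
$$\int\rho^*v'\cdot\mathcal K=-\int\partial_k(\rho^*v_i'v_k')\partial_i\psi+\int\rho^*v_i'v_k''\partial_{ik}\psi+\int\operatorname{div}(\rho^*v')\,J\big(\operatorname{div}(\beta v)+g\operatorname{div}v\big).$$
The gradients of $\rho^*v'$ and $\rho^*v'\otimes v'$ have $L^2$ norm $\lesssim\varepsilon X^{1/2}+D_1^{1/2}$. Since $\beta v=\psi v'+(\beta-\psi)v'+\beta v''$, we also have
$$\|J\operatorname{div}(\beta v)\|_2\le CX^{1/2}+C_\varepsilon D_0^{1/2}.$$

Altogether, (3.2) gives
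$$I'+cX\le C\varepsilon X+C_\varepsilon\big(D_1+(D_1X)^{1/2}\big).$$
Fix $\varepsilon$ small and integrate over $[T,2T]$. The lemma follows with $D=D_1+X$, $u^*=\bar ue_1+v'$ and $U^*=(\rho^*,\rho^*u^*)$, using (2.7) and (3.1). ∎

**End of the proof of Theorem 1.** We have $\sup_x\langle|\phi|^2\rangle\le2\|\phi\|_2\|\phi_x\|_2$. Apply this to $\phi=U^*-\bar U$ and use (2.3) and (2.4). The supremum in Theorem 1 is then $\lesssim D+D^{1/2}+1/t$. By (2.5) and Lemma 3, $\int_T^{2T}D\lesssim1$. The Cauchy–Schwarz inequality finishes the proof. ∎

From now on we assume the hypotheses of Theorem 2. Then
$$\int_T^{2T}D\lesssim E_*(T).\tag{3.3}$$

## 4. The averaged system

Averaging (1.1) over $\mathbb T^{d-1}$ gives
$$\langle U\rangle_t+\langle F(U)\rangle_x=\langle N(U)\rangle_{xx},\qquad F=(\rho u_1,\rho u_1u+pe_1),\quad N=(0,\nu u_1,\mu u_\perp).$$

We use a length $\ell$ of one of two kinds:

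- the *growing scale* $\ell=t^{7/20}$;
- a *frozen scale*, meaning a constant with $t_0^{7/20}\le\ell\le t^{7/20}$.

All estimates are uniform in this choice. Let $G=e^{\ell^2\partial_x^2}$, identified with its Gaussian kernel, and put
$$\tilde U=\langle U\rangle-\bar U,\qquad\tilde V=G\tilde U,\qquad V=\bar U+\tilde V.$$

Split $\tilde U=\langle U^*-\bar U\rangle+\langle U-U^*\rangle$. By Lemma 3 and (2.3), $\int e(U|U^*)\lesssim\min(E,D)$. Using (2.1), we obtain, for $j\ge0$,
$$\|\partial_x^j\tilde V\|_\infty\lesssim\ell^{-j-1/2},\qquad\|\partial_x^j\tilde V\|_2\lesssim\ell^{-j}E^{1/2},\qquad\|\partial_x^{j+1}\tilde V\|_2\lesssim\ell^{-j}D^{1/2}.\tag{4.1}$$
Thus $V$ is uniformly close to the rarefaction curve, however large the data are. Poincaré's inequality also gives $\|V-U^*\|_2\lesssim\ell D^{1/2}$, so
$$\int_\Omega e(U|V)\lesssim\ell^2D.\tag{4.2}$$

Define
$$\hat D=D+t^{-7/5},\qquad\Xi=\ell\hat D+(\hat D/t)^{1/2}.$$
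A function is **negligible** if its $L^1(\mathbb R)$ norm is $\lesssim\Xi$. We use two criteria repeatedly.

- A product is negligible if one factor has $L^2$ norm $\lesssim\hat D^{1/2}$ and the other has $L^2$ norm $\lesssim\hat D^{1/2}+t^{-1/2}$.
- A function with $L^1$ norm $\lesssim\ell^2t^{-2}+\ell t^{-3/2}$ is negligible.

### 4.1. The equation for $V$

**Lemma 4.** Let $\mathsf M=2\ell\ell'\,\mathrm{Id}-2\ell^2F'(\bar U)_x$. Then
$$V_t+F(V)_x=N(V)_{xx}+(\mathsf M\tilde V_x)_x+h,\tag{4.3}$$
where $h$ and $h_x$ are negligible.

*Proof.* For $\Phi\in\{F,N\}$, write
$$\langle\Phi(U)\rangle=\Phi(V)+\Phi'(V)(\tilde U-\tilde V)+r_\Phi.$$
We claim that $\|r_\Phi\|_1\lesssim\ell^2D$. For $F$, the Taylor remainder is $O(e(U|V))$. For $N$, it is $O(|\rho-\rho_V||u-u_V|)$, which is $O(e(U|V))$ where $\rho\ge\rho_-/4$. The remaining set has measure $\lesssim D$, and there the remainder is $O(1+|u-u^*|)$. Lemma 3 and (4.2) prove the claim.

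Put
$$\mathsf A=\Phi'(\bar U),\qquad\mathsf K=\Phi'(V)-\mathsf A,\qquad Q=\Phi(V)-\Phi(\bar U)-\mathsf A\tilde V.$$
Using $G\tilde U=\tilde V$ and $(x'-x)G(x-x')=2\ell^2\partial_xG(x-x')$, we get the exact identity
$$\begin{aligned}\mathcal C_\Phi&:=G\big(\langle\Phi(U)\rangle-\Phi(\bar U)\big)-\big(\Phi(V)-\Phi(\bar U)\big)\\&=2\ell^2\mathsf A_x\tilde V_x+Gr_\Phi+\int G(x-x')\,\mathcal I(x,x')\,dx',\end{aligned}$$
where
$$\begin{aligned}\mathcal I={}&\big[\mathsf A(x')-\mathsf A(x)-(x'-x)\mathsf A_x(x)\big]\tilde U(x')\\&+Q(x')-Q(x)-\mathsf K(x)\big(\tilde V(x')-\tilde V(x)\big)\\&+\big(\mathsf K(x')-\mathsf K(x)\big)(\tilde U-\tilde V)(x').\end{aligned}$$

The following bounds control its three lines.

- By (2.1) and (2.4), $\int|\mathsf A_{xx}(x+s)||\tilde U(x)|dx\lesssim t^{-5/4}E^{1/2}+t^{-3/2}E\lesssim D$, uniformly in $s$. The same holds for higher derivatives of $\mathsf A$.
- The second line is $O\big(|\tilde V(x')-\tilde V(x)|^2+t^{-1}|x'-x||\tilde V(x')|^2\big)$.
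- For $i\ge1$, $\|\partial_x^i\mathsf K\|_2\lesssim D^{1/2}$ and $\|\partial_x^i\mathsf K\|_\infty\lesssim\ell^{-1}$. By (4.2), $\tilde U-\tilde V$ is the sum of an $L^2$ function of norm $\lesssim\ell D^{1/2}$ and an $L^1$ function of norm $\lesssim\ell^2D$.

Hence $\|\mathcal I(x,x+s)\|_{L^1_x}\lesssim(\ell+|s|)^2D$. At fixed $x'$,
$$\partial_x\mathcal I=-(x'-x)\mathsf A_{xx}(x)\tilde U(x')-(Q_x-\mathsf K\tilde V_x)(x)-\mathsf K_x(x)\big(\tilde U(x')-\tilde V(x)\big),$$
and $Q_x-\mathsf K\tilde V_x=O(\bar w_x|\tilde V|^2)$. The same bounds and (4.1) give
$$\|(\partial_x^i\mathcal I)(x,x+s)\|_{L^1_x}\lesssim(\ell+|s|)D\qquad(i=1,2,3).$$
Each derivative of $G$ gains a factor $\ell^{-1}$. Therefore
$$\|\partial_x^i(\mathcal C_\Phi-2\ell^2\mathsf A_x\tilde V_x)\|_1\lesssim\ell D\qquad(i=1,2,3).$$
Moreover, (2.4) and (4.1) show that $\partial_x^i(\ell^2\mathsf A_x\tilde V_x)$ is negligible for $i=2,3$.

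Finally, let $\mathcal R_0=\bar U_t+F(\bar U)_x-N(\bar U)_{xx}$. Differentiating the definition of $V$ gives
$$V_t+F(V)_x-N(V)_{xx}=2\ell\ell'\tilde V_{xx}-(\mathcal C_F)_x+(\mathcal C_N)_{xx}+(1-G)\mathcal R_0.$$
By (2.4), the last term and its derivative have $L^1$ norm $\lesssim\ell t^{-3/2}$. ∎

Note that $|\mathsf M|\lesssim\ell^2/t\le t^{-3/10}$, and that $\mathsf M$ does not couple the transverse momentum $V_\perp$ to the other components. Up to $h$, each component of $V_\perp$ therefore solves a scalar, uniformly parabolic, linear equation in conservation form. Kato's inequality gives
$$\|V_\perp(t)\|_1\lesssim\|V_\perp(s)\|_1+\int_s^t\Xi.\tag{4.4}$$

### 4.2. A crude $L^1$ bound

**Lemma 5.** For every $j\ge0$, $\|\partial_x^j\tilde V\|_1\le C_j\ell^{-j}t^3$. For the growing scale,
$$\|\tilde V_x\|_1\lesssim t^{-1/3}(1+\|\tilde V\|_1),\qquad\|\tilde V_{xxx}\|_1\lesssim t^{-26/25}(1+\|\tilde V\|_1).\tag{4.5}$$

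*Proof.* Take a smooth partition $\chi_++\chi_-=1$ with $\chi_\pm=1$ for $\pm x\ge1$. Put $\phi_\pm=\chi_\pm(\langle U\rangle-U_\pm)$. Expanding $F$ and $N$ at $U_\pm$, as in Lemma 4, gives
$$\big(\partial_t+F'(U_\pm)\partial_x-N'(U_\pm)\partial_x^2\big)\phi_\pm=\sum_{i=0}^2\partial_x^if_i,\qquad\int_0^t\|f_i\|_1\lesssim(1+t)^2.$$
Here we used $\int_{\operatorname{supp}\chi_\pm}e(U|U_\pm)\lesssim1+t$.

The symbol of the linear solution operator is bounded, by the linearized energy estimate. By Duhamel's formula, its $\xi$-derivative is $O(t(1+|\xi|))$. After multiplication by $\xi^ie^{-\xi^2}$, the symbol thus has $H^1$ norm $O(1+t)$, so its kernel has $L^1$ norm $O(1+t)$.

Since $\phi_\pm(0)\in L^1$, it follows that $\|e^{\partial_x^2}\tilde U\|_1\lesssim t^3$. This proves the first assertion. For (4.5), use
$$\|\partial_x^i\phi\|_1\lesssim\|\phi\|_1^{1-i/j}\|\partial_x^j\phi\|_1^{i/j}$$
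with $j$ large, noting that $7/20>1/3$ and $21/20>26/25$. ∎

### 4.3. Diagonalization

Let $P=(W,Z)$ be the Riemann invariants of $V$. Put $\bar P=(\bar w,0)$ and $\Lambda=\operatorname{diag}(\lambda_2,\lambda_1)$. The terms $\mathsf M_x\tilde V_x$, $\mathsf M\bar U_{xx}$ and $\mathsf M\,O(|P_x|^2)$ are negligible, as are their derivatives. So (4.3) gives
$$P_t+\Lambda(P)P_x=\mathsf BP_{xx}+h,\qquad\mathsf B=\frac\nu{2\rho_V}\begin{pmatrix}1&1\\1&1\end{pmatrix}+2\ell\ell'\,\mathrm{Id}+\ell^2\bar w_x\mathsf B^1(P,\bar w).$$
Here $\mathsf B^1$ is smooth, and the new $h$ and $h_x$ are negligible.

Define the corrected invariants, for which we reuse the letters $w,z$, by
$$Y=(w,z)=P+\mathsf CP_x,\qquad\mathsf C=\frac1{\lambda_2-\lambda_1}\begin{pmatrix}0&-\mathsf B_{12}\\\mathsf B_{21}&0\end{pmatrix}.$$
By (2.4) and (4.1),
$$\|Y-\bar P\|_\infty\lesssim\ell^{-1/2},\quad\|Y-\bar P\|_2^2\lesssim E+t^{-1}\lesssim tD,\quad\|(Y-\bar P)_x\|_2+\ell\|Y_{xx}\|_2\lesssim D^{1/2}.\tag{4.6}$$
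The same bounds hold for $P$.

Along the rarefaction curve, define the following functions of $w$:
$$\mathsf d=\lambda_2-\lambda_1=2\rho^{(\gamma-1)/2},\qquad\mathsf c=a/\mathsf d=\tfrac\nu4\rho^{-(\gamma+1)/2}.$$

**Lemma 6.** Let $\mathsf B_d=\operatorname{diag}(a_w,a_z)$ be the diagonal part of $\mathsf B$. Then
$$Y_t+\Lambda(Y)Y_x-\mathsf B_dY_{xx}=\sigma(\bar w)\bar w_x^2+g_x+h,\tag{4.7}$$
where $h$ is negligible, $\sigma=(\sigma_w,\sigma_z)$ is smooth, and
$$\sigma_z=-(\mathsf d\,\mathsf c'+\mathsf c),\qquad\|g\|_2^2\lesssim\ell^{-2}D,\qquad\|g_x\|_1\lesssim\|\tilde V_{xxx}\|_1+\Xi.$$

*Proof.* By construction, $\mathsf B+\Lambda\mathsf C-\mathsf C\Lambda=\mathsf B_d$. Hence, with $\Lambda=\Lambda(P)$,
$$Y_t+\Lambda Y_x-\mathsf B_dY_{xx}=(\mathsf C_t+\Lambda\mathsf C_x-\mathsf C\Lambda_x)P_x+\mathsf C(\mathsf BP_{xx})_x-\mathsf B_d(\mathsf CP_x)_{xx}+h+\mathsf Ch_x.$$

A first derivative of $\ell^2\bar w_x$, or its second $x$-derivative, has $L^2$ norm $\lesssim t^{-1/2}$ and $L^1$ norm $\lesssim\ell^2/t$. Its product with $P_x=(P-\bar P)_x+\bar P_x$ is therefore negligible. So are $|P_x||P_{xx}|$, $|P_x|^3$ and $\ell^2\bar w_x|P_x|^2$.

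It follows that the second and third terms on the right equal $g_x$ up to a negligible function, where $g=(\mathsf C\mathsf B-\mathsf B_d\mathsf C)P_{xx}$. This $g$ satisfies the stated bounds.

In the first term, substitute the equation for $P_t$. Up to negligible terms, what remains is a quadratic form in $P_x$ with coefficients smooth in $P$. Replacing $P$ by $\bar P$ in it causes a negligible error. Its second component becomes
$$\big((\lambda_1-\lambda_2)\mathsf c'-\mathsf c\big)\bar w_x^2.$$

Finally, replace $\Lambda(P)$ by $\Lambda(Y)$. In the second equation the change is $O(|P_x||z_x|)$, which is negligible. In the first it is a smooth multiple of $\bar w_x^2$ plus a negligible function. ∎

We record that
$$a_w,a_z=a(\bar w)+O(\ell^{-1/2}),\qquad|a_w-a_z|\lesssim\ell^2/t,\qquad\|\partial_x\mathsf B_d\|_2\lesssim D^{1/2}+t^{-1/2}.\tag{4.8}$$

## 5. Singular entropies

Let $y$ be either of $w,z$, and let $y'$ be the other. Let $\lambda,\lambda'$ now denote their respective speeds. Put $(\bar y,y_0')=(\bar w,0)$ if $y=w$, and $(\bar y,y_0')=(0,w_-)$ if $y=z$. In both cases
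$$\lambda(y,y')=y+\vartheta(y'-y_0').$$

Work on a thin rectangle around $[w_-,w_+]\times\{0\}$, on which $\lambda\ne\lambda'$. For a parameter $k$, solve the linear Goursat problem
$$(\lambda-\lambda')\eta_{yy'}=\vartheta(\eta_{y'}-\eta_y),\qquad\eta|_{y=k}=0,\qquad\eta|_{y'=y_0'}=y-k.$$
Picard iteration gives a solution on the whole rectangle that is smooth in $(y,y',k)$. The equation is the compatibility condition for a flux $q$ with $q_y=\lambda\eta_y$ and $q_{y'}=\lambda'\eta_{y'}$. We normalize $q=0$ on $y=k$.

On $y=k$, the function $\eta_y=-\eta_k$ solves a homogeneous linear ODE in $y'$ and equals $1$ at $y_0'$. It is therefore positive. The function $q_k-\lambda(k,y')\eta_k$ vanishes on $y=k$. It also vanishes on $y'=y_0'$, where $q=(y^2-k^2)/2$. Hence, for small $|y-k|$,
$$\begin{gathered}\eta/(y-k)\asymp1,\qquad-\eta_k\asymp1,\qquad|\eta_{y'}|+|\eta_y+\eta_k|+|q/\eta-\lambda(k,y')|\lesssim|y-k|,\\|q_k-\lambda(k,y')\eta_k|\lesssim|y-k||y'-y_0'|.\end{gathered}\tag{5.1}$$

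Now let $k=k(t,x)$. Fix a sign and put $S=\{\pm(y-k)>0\}$. Assume that $\|k-\bar y\|_\infty$ is small, that $\|y-k\|_{L^1(S)}$ is locally bounded in time, and that
$$\|(k-\bar y)_x\|_2^2\lesssim\hat D,\qquad\|y-k\|_{L^2(S)}^2\lesssim t\hat D.\tag{5.2}$$
Define the residual
$$\mathcal R=k_t+\lambda(k,y')k_x-a_yk_{xx}-\sigma_y(\bar w)\bar w_x^2.$$
The subscripts on $a_y$ and $\sigma_y$ label the family.

**Lemma 7.** (a) Let $\omega\ge0$ be smooth and bounded, with bounded derivatives. Then
$$\begin{aligned}\frac d{dt}\int_S\omega|\eta|\le{}&\int_S\Big(\omega_t+\frac q\eta\omega_x\Big)|\eta|+C\int_S\omega\big(\mp\mathcal R+C_1|y-k||y'-y_0'||k_x|\big)_+\\&+C\big(\Xi+\|\tilde V_{xxx}\|_1+\|\omega_x\|_2\hat D^{1/2}\big).\end{aligned}$$
The constant $C_1$ does not depend on $k$.

(b) Take $\omega=1$ and $k=\bar y\pm j$, and average over the constants $j\in(0,\delta)$, with $\delta$ small. In the averaged inequality, $\|\tilde V_{xxx}\|_1$ may be replaced by $D/(\ell^2\delta)$.

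*Proof.* Put $\Gamma=|Y_x|+|k_x|+\bar w_x$ and $\Gamma_1=|(y-k)_x|+|y-k|\Gamma$. By (4.6) and (5.2),
$$\|\Gamma\|_2\lesssim\hat D^{1/2}+t^{-1/2},\qquad\|\Gamma_1\|_{L^2(S)}\lesssim\hat D^{1/2}.$$
Since $\eta$ is $y-k$ times a smooth function, we have $|\partial_x\eta|\lesssim\Gamma_1$. For the same reason, its Hessian evaluated on $(Y_x,k_x)$ is $O(\Gamma\Gamma_1)$.

The chain rule, (4.7) and (5.1) now give
$$\partial_t\eta+\partial_xq-\partial_x(a_y\partial_x\eta)=\eta_k\mathcal R+O\big(|y-k||y'-y_0'||k_x|\big)+\nabla_Y\eta\cdot g_x+h_1,$$
where
$$|h_1|\lesssim|h|+(\Gamma+|\partial_xa_y|)\Gamma_1+|y-k||a_w-a_z||Y_{xx}|.$$
By (4.6), (4.8) and (5.2), $\|h_1\|_{L^1(S)}\lesssim\Xi$.

Consider the plus sign; the other case is symmetric. Multiply by $\omega\phi_\varepsilon'(\eta)$, where $\phi_\varepsilon=0$ on $\mathbb R_-$ and $\phi_\varepsilon''=\varepsilon^{-1}\mathbf 1_{(0,\varepsilon)}$. Integration by parts produces the dissipation $-\omega a_y\phi_\varepsilon''|\partial_x\eta|^2$.

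Half of this dissipation absorbs the flux term $\omega\phi_\varepsilon''q\,\partial_x\eta$. The cost is $C\phi_\varepsilon''\eta^2\le C\eta\mathbf 1_{0<\eta<\varepsilon}$, which tends to zero in $L^1$. The term containing $\omega_xa_y\partial_x\eta$ is $O(\|\omega_x\|_2\hat D^{1/2})$. Bounding $g_x$ in $L^1$ and letting $\varepsilon\to0$ proves (a).

For (b), write instead
$$\nabla_Y\eta\cdot g_x=\partial_x(\nabla_Y\eta\cdot g)+O(\Gamma|g|).$$
The last term is negligible. Integrate the first by parts and use the other half of the dissipation. This leaves $C\int\phi_\varepsilon''(\eta)|g|^2$. Since $-\eta_k\asymp1$, we have $\int_0^\delta\phi_\varepsilon''(\eta)\,dj\lesssim1$. The average is therefore $\lesssim\|g\|_2^2/\delta\lesssim D/(\ell^2\delta)$, uniformly in $\varepsilon$. ∎

## 6. Decay up to logarithms

Put $f=(w-\bar w,z,V_\perp)$.

**Proposition 8.** We have $E_*(T)\lesssim T^{-1/2}\log^4T$. For the growing scale, $\|\tilde V\|_1\lesssim\log^2t$.

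*Proof.* **Step 1: an $L^1$ estimate.** Use the growing scale. We have
$$\|\tilde V\|_1\lesssim\|f\|_1+\|P_x\|_1,\qquad\|P_x\|_1\lesssim1+\|\tilde V_x\|_1.$$
By (4.5), it follows that $\|\tilde V\|_1\lesssim1+\|f\|_1$.

Apply Lemma 7(a) with $\omega=1$, $k=\bar y$, and both signs. For $y=z$ the residual is $O(\bar w_x^2)$. For $y=w$ it is $O(R+|z|/t)$. Put
$$\mathcal F=t^{-1}+\Xi+t^{-26/25}\|f\|_1.$$
Together with (4.4), we obtain
$$\|(z,V_\perp)\|_1\lesssim1+\int_{t_0}^t\mathcal F,\qquad\|w-\bar w\|_1\lesssim1+\int_{t_0}^t\big(\mathcal F+\tau^{-1}\|z\|_1\big)\,d\tau.$$
Gronwall's inequality for $\|f\|_1/\log t$ gives
$$\|f(t)\|_1\lesssim\log t\,\Big(\log t+\int_{t_0}^t\Xi\Big).\tag{6.1}$$
By (3.3),
$$\int_T^{2T}\Xi\lesssim T^{7/20}\big(E_*(T)+T^{-2/5}\big)+\big(E_*(T)+T^{-2/5}\big)^{1/2}.\tag{6.2}$$
In particular, $\|f\|_1\lesssim t^{7/20}\log t$.

**Step 2: a recursion for the energy.** Put $\Theta_\delta(r)=|r|\min(1,|r|/\delta)$ and $\Theta_0(r)=|r|$. Suppose that, for either kind of scale, $\int\Theta_\delta(f)\,dx\le M$ on $[T,2T]$.

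Nash's inequality states that $\|\phi\|_2^2\lesssim\|\phi\|_1^{4/3}\|\phi_x\|_2^{2/3}$. Applied to $(|f|-\delta)_+$, it gives $\|f\|_2^2\lesssim\delta M+M^{4/3}D^{1/3}$. By (2.3) and (4.2),
$$E\lesssim\delta M+M^{4/3}D^{1/3}+\ell^2D+t^{-1}.$$
Choose $s\in[T,2T]$ at which (2.6) holds and $D(s)\lesssim E_*(T)/T$. Young's inequality and $\ell^2/T\to0$ give, for large $T$,
$$E_*(2T)\le\tfrac14E_*(T)+C\big(\delta M+(1+M^2)T^{-1/2}\big).\tag{6.3}$$

**Step 3: a first algebraic rate.** Given a large $T$, put $t_1=T^{5/14}$. Freeze the scale from time $t_1$ on, at the value $\ell=t_1^{7/20}=T^{1/8}$. Take $\delta=\ell^{-3}$.

Let $N_y$ be the averaged entropy in Lemma 7(b), summed over both signs. Then $N_y\asymp\int\Theta_\delta(y-\bar y)$. By Step 1, $N_y(t_1)\lesssim\ell\log T$. Since $E_*\lesssim1$, (3.3) gives
$$\int_{t_1}^{2T}\mathcal F_1\lesssim\ell\log T,\qquad\text{where }\mathcal F_1=t^{-1}+\Xi+D/(\ell^2\delta).$$
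Lemma 7(b) and (4.4) therefore give $N_z+\|V_\perp\|_1\lesssim\ell\log T$ on $[t_1,2T]$.

For $k=\bar w\pm j$, the residual is $\pm j\bar w_x+O(R+|z|/t)$. Its first term has the favorable sign. Hence
$$N_w'\lesssim\mathcal F_1+t^{-1}\int|z|\min(1,|w-\bar w|/\delta)\,dx.$$
For $K\ge1$, distinguishing $|z|\le|r|/K$ from $|z|>|r|/K$ shows that
$$|z|\min(1,|r|/\delta)\le K\Theta_\delta(z)+K^{-1}\Theta_\delta(r).$$
Take $K=\log T$. Gronwall's inequality gives $N_w\lesssim\ell\log^3T$.

Thus (6.3) holds with $M\lesssim T^{1/8}\log^3T$. Its forcing term is $O(T^{-1/4}\log^6T)$. Iterating over dyadic $T$ gives $E_*(T)\lesssim T^{-0.24}$.

**Step 4: bootstrap.** Return to the growing scale and take $\delta=0$. If $E_*\lesssim T^{-\beta}$ with $0<\beta<0.35$, then (6.1)–(6.3) give
$$E_*\lesssim T^{-(2\beta-0.2)}\log^2T.$$
The exponent therefore improves from $0.24$ to $0.27$, then to $0.33$, then to $0.45$. At that point $\Xi$ is integrable by (6.2), and (6.1) gives $\|f\|_1\lesssim\log^2t$. A last application of (6.3) completes the proof. ∎

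## 7. Proof of Theorem 2

We now use only the growing scale. Proposition 8, (3.3), (4.4) and (4.5) imply
$$\int_{t_0}^\infty\big(\Xi+\|\tilde V_{xxx}\|_1+t^{-3/8}\hat D^{1/2}\big)dt<\infty,\qquad\|V_\perp\|_1+\|P_x\|_1\lesssim1.\tag{7.1}$$
In this section, *integrable* means integrable over $(t_0,\infty)\times\mathbb R$.

### 7.1. The emitted wave

We construct an approximate solution $\bar z$ of the second equation in (4.7).

**The outer part.** Let $\rho(\xi)$ be the density of $\mathbf U(\xi,0)$. Define
$$\varphi(\xi)=\mathsf c(\xi)-\mathsf c(w_+)\big(\rho_+/\rho(\xi)\big)^{(\gamma+1)/4}\quad(w_-\le\xi\le w_+),$$
and $\varphi=0$ for $\xi\ge w_+$. Since $\mathsf d\,(\log\rho)'=4/(\gamma+1)$, we have $-(\mathsf d\varphi'+\varphi)=\sigma_z$ on $[w_-,w_+]$. Hence, for $x>w_-t$,
$$\big(\partial_t+\vartheta(w^R-w_-)\partial_x\big)\big[t^{-1}\varphi(x/t)\big]=\sigma_z(w^R)(w^R_x)^2.\tag{7.2}$$
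Since $\mathsf d(w_-)=w_-$, we also have $\varphi(w_-)=\kappa/w_-$. The wave thus leaves the fan with the value $\kappa/x$. This is the origin of $\kappa$.

Let $z_2$ be the convolution in $x$ of the Lipschitz function
$$\big(t^{-1}\varphi(x/t)-\kappa/x\big)\mathbf 1_{x>w_-t}$$
with a fixed mollifier supported in $[-1,1]$. The first derivatives of this function have total variation $O(t^{-2})$ in $x$. So mollification changes them by $O(t^{-2})$ in $L^1$, and $\|\partial_x^2z_2\|_1\lesssim t^{-2}$.

**The inner part.** Put $\alpha=\kappa/(2a_-)\in(0,\frac12)$. Let $\theta$ solve $\theta_t=a_-\theta_{xx}$, with data equal to $1$ for $x\le1$ and to $x^{-\alpha}$ for $x\ge1$. Then
$$z_1=-2a_-\theta_x/\theta$$
solves Burgers' equation with viscosity $a_-$. Set $\bar z=z_1+z_2$.

Let $L_t=(t\log t)^{1/2}$. For a large constant $K$ and $j\le2$, we have
$$\begin{aligned}|\partial_x^jz_1|&\lesssim(\log t/t)^{(j+1)/2}&&(|x|\le KL_t),\\ \big|\partial_x^j\big(z_1-\kappa x^{-1}\mathbf 1_{x>0}\big)\big|&\lesssim t|x|^{-3-j}&&(|x|\ge KL_t).\end{aligned}\tag{7.3}$$

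To prove the first bound, cut the heat kernel at a large multiple of $L_t$. This gives $|\partial_x^i\theta|\lesssim(\log t/t)^{i/2}\theta+t^{-10}$, while $\theta\gtrsim t^{-1}$ in this region.

For the second bound, note that the data at distance at least $|x|/2$ from $x$ contribute $O(|x|^{-10})$. For $x>0$, Taylor expansion of the remaining part gives $\partial_x^i(\theta-x^{-\alpha})=O(tx^{-\alpha-i-2})$. For $x<0$, the remaining data are constant.

It follows from (7.3) that
$$\begin{gathered}\|\bar z_x\|_2^2\lesssim t^{-3/2}\log^{5/2}t,\qquad\|\bar z_x\|_{L^2(|x|>t^{3/4})}\lesssim t^{-9/8},\qquad\|\bar z_{xx}\|_1\lesssim t^{-1}\log^2t,\\\|\bar z\|_{L^\infty(x>w_-t/2)}\lesssim t^{-1},\qquad\|\bar z_{xx}\|_{L^1(x>w_-t/2)}\lesssim t^{-2}.\end{gathered}\tag{7.4}$$
The tails $\pm\kappa/x$ of $z_1$ and $z_2$ cancel, so $\bar z(t)\in L^1$. Moreover,
$$\big\|\bar z_t+\big(\bar z+\vartheta(w^R-w_-)\big)\bar z_x-a_-\bar z_{xx}-\sigma_z(w^R)(w^R_x)^2\big\|_1\lesssim t^{-2}.\tag{7.5}$$
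Indeed, the expression vanishes for $x<w_-t-1$, by Burgers' equation. Elsewhere the bound follows from (7.2), (7.3) and the mollification estimate.

**The triangular shape.** We claim that
$$\|\bar z-n\|_2^2=o(\mathfrak m).\tag{7.6}$$
Put $S_t(\xi)=-2a_-\log\theta(t,\xi L_t)/\log t$. For $\xi\le0$ we have $\frac12\le\theta\le1$. For $\xi>0$, the two pieces of the data give
$$\theta(t,\xi L_t)=t^{-\xi^2/(4a_-)+o(1)}+t^{-\alpha/2+o(1)}.$$
Hence $S_t(\xi)\to\frac12\min(\xi_+^2,\kappa)$.

Oleinik's inequality $\partial_xz_1\le1/t$ says that $S_t''\le1$. Pointwise convergence of uniformly semiconcave functions implies a.e. convergence of their derivatives. Thus
$$S_t'(\xi)=(t/\log t)^{1/2}z_1(t,\xi L_t)\to\xi\,\mathbf 1_{(0,\sqrt\kappa)}(\xi)\quad\text{a.e.}$$
By (7.3), $|S_t'|\lesssim(1+|\xi|)^{-1}$, so the convergence also holds in $L^2$. Since $\|z_2\|_2^2\lesssim1/t$, (7.6) follows.

### 7.2. Three comparisons

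Each comparison uses Lemma 7(a). In each case the last line of that inequality is integrable in time, by (7.1). The hypotheses (5.2) follow from (2.4), (4.6), (7.4) and (7.6).

**(i) The 2-waves crossing the emitted wave.** Take $y=w$, $k=\bar w$ and $\omega=\omega_0(x/t^{3/4})$. Here $\omega_0$ decreases smoothly from $1$ to $0$ on $[-2,2]$, with $\omega_0'<0$ on $[-1,1]$.

On the support of $\omega$, both $\mathcal R$ and $k_x$ are exponentially small. On the support of $\omega_x$, we have $q/\eta=w_-+o(1)$ and $\omega_t=o(1)|\omega_x|$. Thus $\omega_t+(q/\eta)\omega_x\le-c|\omega_x|$, and
$$\int_{t_0}^\infty t^{-3/4}\int_{|x|\le t^{3/4}}|w-w_-|\,dx\,dt<\infty.\tag{7.7}$$

**(ii) The 1-family.** Take $y=z$, $k=\bar z$ and $\omega=\bar w\ge w_->0$. Since $\lambda_1<\lambda_2$,
$$\omega_t+(q/\eta)\omega_x\le-c\bar w_x+CR,$$
and $\int R|\eta|\,dx\lesssim t^{-5/4}$.

The residual $\mathcal R$ is the expression in (7.5) plus
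$$\vartheta(w-w^R)\bar z_x-(a_z-a_-)\bar z_{xx}-\big[\sigma_z(\bar w)\bar w_x^2-\sigma_z(w^R)(w_x^R)^2\big].$$
The bracket has $L^1$ norm $O(t^{-3/2})$, by (2.4). The middle term is integrable by (4.8) and (7.4).

The first term and the extra term $|z-\bar z||w-w_-||\bar z_x|$ in Lemma 7 are also integrable. On $|x|\le t^{3/4}$, use $|\bar z_x|\lesssim t^{-3/4}$ and (7.7). On the complement, the Cauchy–Schwarz inequality and (7.4) give $O(t^{-9/8})$. We conclude that
$$\sup_t\|z-\bar z\|_1+\int_{t_0}^\infty\!\!\int\bar w_x|z-\bar z|\,dx\,dt<\infty.\tag{7.8}$$

**(iii) The 2-family.** Take $y=w$, $\omega=1$ and
$$k=k^\pm(t,x)=\bar w(t,x\pm A\log t),$$
with the corresponding sign in Lemma 7. By (2.4),
$$\mathcal R=\pm At^{-1}k_x+O\big(t^{-1}k_x+|z|k_x+\bar w_x^2\big)+(a(k)-a_w)k_{xx}.$$
The last term is integrable by (4.8).

We have $\|k_x-\bar w_x\|_1\lesssim At^{-1}\log t$ and $\|z\|_\infty\lesssim t^{-7/40}$. Together with (7.4) and (7.8), these bounds give
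$$|z|k_x+\bar w_x^2\le Ct^{-1}k_x+\text{an integrable function},$$
with $C$ independent of $A$. Fix $A$ large. Since $k_x>0$, the positive part in Lemma 7(a) is then integrable. Hence
$$\sup_t\big(\|(w-k^+)_+\|_1+\|(k^--w)_+\|_1\big)<\infty.\tag{7.9}$$

### 7.3. Conclusion

Put
$$f^\sharp=\big(z-\bar z,\ (w-k^+)_+,\ (k^--w)_+,\ V_\perp\big).$$
By (7.1), (7.4), (7.8) and (7.9),
$$\|f^\sharp\|_1\lesssim1,\qquad\|f^\sharp_x\|_2^2\lesssim D+t^{-3/2}\log^{5/2}t.$$
Also $\|k^+-k^-\|_2^2\lesssim t^{-1}\log^2t$. With (2.4) and (7.6), this gives
$$|V-U^\triangle|\lesssim|f^\sharp|+|P_x|+r,\qquad\|r\|_2^2=o(\mathfrak m).\tag{7.10}$$

Taylor expansion gives $e(\mathbf U(w_-,z)|U_-)=4\rho_-z^2/(\gamma+1)^2+O(|z|^3)$. Since $\|n\|_2^2=\kappa^{3/2}\mathfrak m/3$,
$$\int_\Omega e(U^\triangle|U^R)=(C_*+o(1))\,\mathfrak m.\tag{7.11}$$

**The upper bound.** Fix $\varepsilon\in(0,\frac12)$. By (3.3) and Proposition 8, for each large $t$ there is $s\in[(1-\varepsilon)t,t]$ at which (2.6) holds and
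$$D(s)\le C_\varepsilon s^{-3/2}\log^4s.$$
At this time, Nash's inequality gives
$$\|f^\sharp(s)\|_2^2\le C_\varepsilon s^{-1/2}(\log s)^{4/3}=o(\mathfrak m(s)),$$
because $4/3<3/2$. The quantities $\ell^2D$ and $\|P_x\|_2^2$ are also $o(\mathfrak m(s))$. By (2.3), (4.2) and (7.10),
$$\int_\Omega e(U|U^\triangle)(s)=o(\mathfrak m(s)).$$

Now use (2.1), (2.2), (7.11) and $\|\bar U-U^R\|_2^2\lesssim s^{-1/2}$. They give $E(s)=(C_*+o(1))\mathfrak m(s)$. Apply (2.6) and let $\varepsilon\to0$ to obtain $\limsup E(t)/\mathfrak m(t)\le C_*$. A further use of (2.1) and (2.2) replaces $\bar U$ by $U^R$:
$$\limsup_{t\to\infty}\frac1{\mathfrak m(t)}\int_\Omega e(U|U^R)\le C_*.\tag{7.12}$$

**Orthogonality at every time.** Let $\phi=\mathcal E'(U^\triangle)-\mathcal E'(U^R)$. Its supremum and total variation are $O((\log t/t)^{1/2})$, which is $o(\mathfrak m)$. Also
$$\|\phi\|_2^2\lesssim\mathfrak m,\qquad\|\phi-G\phi\|_2^2\lesssim\ell\,t^{-1}\log t=o(\mathfrak m).$$
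Since $\langle U\rangle-V=(1-G)\tilde U$,
$$\int_\Omega\phi\cdot(U-U^\triangle)=\int(\phi-G\phi)\cdot\tilde U\,dx+\int\phi\cdot(V-U^\triangle)\,dx.$$
The first term is $o(\mathfrak m)$, by (2.1) and $E\lesssim\mathfrak m$. By (7.10), the second is bounded by
$$C\|\phi\|_\infty\big(\|f^\sharp\|_1+\|P_x\|_1\big)+C\|\phi\|_2\|r\|_2=o(\mathfrak m).$$

Therefore (2.2) and (7.11) give, as $t\to\infty$ through all values,
$$\int_\Omega e(U|U^R)=\int_\Omega e(U|U^\triangle)+(C_*+o(1))\,\mathfrak m(t).$$
The first term on the right is nonnegative. Comparing with (7.12) proves both assertions of Theorem 2. ∎
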